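\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Cliff}{\operatorname{Cliff}}
\newcommand{\OC}{\mathcal{O}_C}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Linear Stability and the rank two Clifford Index]{A short proof of Linear
Semistability for Bundles computing the rank two Clifford Index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bajravani and Ortega showed that a vector bundle $E$ computing the rank two Clifford
index of a non-hyperelliptic curve is linearly semistable. We give a short proof whose
only input is Clifford's theorem for line bundles. The proof shows that $E$ fails to be
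linearly stable exactly when a line subbundle carries half of its sections. This
sharpens and corrects their criterion, whose second alternative is shown by an example
not to obstruct linear stability. As an application, we prove that the
Lazarsfeld--Mukai bundle of $E$ is always semistable, and that it is stable exactly when
$E$ is linearly stable.
\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a smooth projective curve, and let $E$ be a vector bundle of positive degree
on $C$, generated by a subspace $V\subseteq H^0(E)$. The linear slope of the pair is
$$\lambda(E,V):=\frac{\deg E}{\dim V-\rk E}.$$
The pair is linearly semistable if this number never drops on passing to a generated
subsystem. For line bundles the notion goes back to Mumford \cite{Mum}. Its extension to
higher rank is due to Castorena, Hitching and Luna \cite{CHL}.

Mistretta and Stoppino \cite[Proposition 3.3]{MS} proved that line bundles computing the
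Clifford index of $C$ are linearly semistable. Responding to a question from \cite{CHL},
Bajravani and Ortega obtained the analogue for the rank two Clifford index $\Cliff_2(C)$
of Lange and Newstead \cite{LN1}. This is the main result of their paper
\cite[Theorem 1.1]{BO}, and we know of no other proof of it. They bound the sections of
invertible subsheaves of $E$, establish a Clifford inequality for non-semistable bundles
of rank two, and give a further argument for subsheaves with a trivial quotient, where
that inequality can fail. The cases $h^0(E)\geq5$ and $h^0(E)=4$ are then settled
separately, using the gonality and, in the second case, the base point free pencil
trick. Global generation of $E$ is taken from \cite{LN2}.

We replace these steps by a single argument. Instead of the ratio $\lambda$, we consider
the difference
$$\Delta(G):=\deg G-\lambda(E,H^0(E))\cdot(h^0(G)-\rk G).$$
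It is defined for every bundle $G$, generated or not and contained in $E$ or not, and it
is superadditive in exact sequences. The minimality of $\Cliff(E)$ makes $\Delta$
non-negative on \emph{all} line bundles of degree between $0$ and $\mu(E)$. It also
forces a linearly destabilizing subsheaf of rank two to be an extension of two such line
bundles. These two facts give the following result.

\begin{theorem}[Theorem \ref{main}]\label{intro1}
Suppose that $C$ is non-hyperelliptic and that $E$ computes $\Cliff_2(C)$. Then $E$ is
globally generated and linearly semistable. It is not linearly stable if and only if it
has a globally generated line subbundle $L$ with $h^0(L)=h^0(E)/2$.
\end{theorem}

This differs from the statement in \cite{BO} in one respect. There, the failure of
linear stability is said to be equivalent to the existence of either (i) a subbundle $L$
as above, or (ii) a generated rank two subsheaf $T\subset E$ with
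$\Cliff(T)=\Cliff_2(C)$. The assertion that (ii) prevents linear stability is false,
even if one requires $T\neq E$; Section \ref{examples} gives a counterexample in genus
six. Theorem \ref{intro1} contains all the other assertions of \cite[Theorem 1.1]{BO},
and it strengthens the ``only if'' part by removing (ii).

The passage from Clifford indices to linear slopes is the idea of \cite{MS}, and it is
used in \cite{BO} as well. Estimating $h^0-\rk$ along a filtration is a standard device;
see \cite[Section 3]{FNO} for a recent instance. Our contribution is to see that,
combined as above, they make the remaining steps unnecessary.

A stronger property than linear (semi)stability is the slope (semi)stability of the
Lazarsfeld--Mukai bundle $M_E:=\ker(H^0(E)\otimes\OC\to E)$. Bajravani and Ortega
conjecture that the two agree for bundles computing a higher Clifford index
\cite[Conjecture 2.11]{BO}. In rank two they treat the cases in which $h^0(E)\leq 6$ or
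$E$ has a line subbundle with exactly two independent sections \cite[Section 4]{BO}.
Using $\Delta$, we remove these restrictions.

\begin{theorem}[Theorem \ref{kernel}]\label{intro2}
Under the hypotheses of Theorem \ref{intro1}, the bundle $M_E$ is semistable. It is
stable if and only if $E$ is linearly stable.
\end{theorem}

The proof of Theorem \ref{intro1} is contained in Section \ref{linear} and does not use
the later sections.

\medskip
\noindent\textit{Notations:} The curve $C$ is smooth, complex and projective, of genus
$g$ and with canonical bundle $K_C$. Except in Remark \ref{hyper}, it is
non-hyperelliptic. We write $\mu(G)=\deg G/\rk G$, and ``generated'' means globally
generated.

\section{Preliminaries}

\subsection{Clifford Indices}
For a vector bundle $G$ on $C$, put
$$\Cliff(G):=\mu(G)-\frac{2h^0(G)}{\rk G}+2 .$$

\begin{definition}[\cite{LN1}]
A rank two bundle $G$ \emph{contributes} to $\Cliff_2(C)$ if it is semistable,
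$h^0(G)\geq4$ and $\mu(G)\leq g-1$. The index $\Cliff_2(C)$ is the least value of
$\Cliff(G)$ on such bundles. A contributing bundle attaining this value \emph{computes}
$\Cliff_2(C)$.
\end{definition}

As in \cite[Lemma 2.2]{LN1}, if $L$ is a line bundle with $h^0(L)\geq2$ and
$\deg L\leq g-1$, then $L\oplus L$ contributes, and $\Cliff(L\oplus L)=\Cliff(L)$.

Since $C$ is non-hyperelliptic, Clifford's theorem \cite[Chapter III, \S1]{ACGH},
together with Riemann--Roch in the non-special case, gives for every line bundle $L$
\begin{equation}\label{clifford}
0<\deg L<2g-2\quad\Longrightarrow\quad \deg L>2(h^0(L)-1).
\end{equation}

\subsection{Linear Stability}
A generated bundle has non-negative degree, and it is trivial if its degree is zero.
Note also that \emph{a bundle $G$ with $h^0(G)>\rk G$ has a line subbundle of positive
degree}, namely the one spanned by a non-zero section vanishing at a chosen point.

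A \emph{generated subsystem} of $E$ is a pair $(F,W)$, where $W\subseteq H^0(E)$ is a
subspace and $F\subseteq E$ is the subsheaf it generates, which need not be saturated.
We write $\lambda(F)$ for $\lambda(F,H^0(F))$, so that $\lambda(F,W)\geq\lambda(F)$ when
$\deg F>0$.

\begin{definition}[\cite{CHL}]
A generated bundle $E$ of positive degree is \emph{linearly semistable} if
$\lambda(F,W)\geq\lambda(E)$ for all generated subsystems $(F,W)\neq(E,H^0(E))$ with
$\deg F>0$. It is \emph{linearly stable} if all these inequalities are strict.
\end{definition}

\section{Linear Stability of Bundles computing $\Cliff_2(C)$}\label{linear}

In this section and the next, $E$ is a bundle computing $\Cliff_2(C)$. We set
$$\mu:=\mu(E),\qquad \lambda:=\frac{\deg E}{h^0(E)-2},\qquad
\Delta(G):=\deg G-\lambda\,(h^0(G)-\rk G).$$
Thus $\Delta(E)=0$, and if $G$ is generated of positive degree, then $\Delta(G)$ has the
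same sign as $\lambda(G)-\lambda$. If $G$ has rank two, then
$h^0(G)-2=\mu(G)-\Cliff(G)$, so $\Delta(G)=\lambda\Cliff(G)-(\lambda-2)\mu(G)$.
Subtracting the same formula for $E$ gives
\begin{equation}\label{identity}
\Delta(G)=\lambda\,\bigl(\Cliff(G)-\Cliff_2(C)\bigr)+(\lambda-2)\bigl(\mu-\mu(G)\bigr).
\end{equation}

\begin{lemma}\label{range}
We have $2<\lambda\leq\mu$.
\end{lemma}

\begin{proof}
Choose a line subbundle $A\subset E$ of positive degree. By semistability
$\deg A\leq\mu$, so the degrees of $A$ and $E/A$ lie strictly between $0$ and
$2\mu\leq2g-2$. Adding the inequalities \eqref{clifford} for $A$ and $E/A$ gives
$\deg E>2(h^0(E)-2)$, that is, $\lambda>2$. Finally, $\lambda\leq\mu$ because
$h^0(E)\geq4$.
\end{proof}

\begin{lemma}\label{line}
Every line bundle $L$ with $0\leq\deg L\leq\mu$ satisfies $\Delta(L)\geq0$. If moreover
$\deg L>0$ and $\Delta(L)=0$, then $\deg L=\mu$, $h^0(L)=h^0(E)/2$, and $L$ is
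generated.
\end{lemma}

\begin{proof}
If $h^0(L)\leq1$, then $\Delta(L)\geq\deg L$. Otherwise $L\oplus L$ contributes to
$\Cliff_2(C)$, and \eqref{identity} gives
$$2\Delta(L)=\Delta(L\oplus L)\geq(\lambda-2)(\mu-\deg L)\geq0 .$$
So $\Delta(L)\geq 0$, and equality with $\deg L>0$ forces $\deg L=\mu$. In that case
$h^0(L)=1+\mu/\lambda=h^0(E)/2$. A base point $p$ of $L$ would then give
$\Delta(L(-p))=-1$, contrary to the first assertion.
\end{proof}

\begin{theorem}\label{main}
The bundle $E$ is generated and linearly semistable. It is not linearly stable if and
only if it has a generated line subbundle $L$ with $h^0(L)=h^0(E)/2$.
\end{theorem}

\begin{proof}
Let $F\subsetneq E$ be a generated subsheaf with $\deg F>0$ and $\Delta(F)\leq0$. We
claim that \emph{$F$ contains a line bundle $L$ of positive degree with
$\Delta(F)=\Delta(L)=0$.}

Every invertible subsheaf of $E$ has degree at most $\mu$. So if $\rk F=1$, the claim
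follows from Lemma \ref{line} with $L=F$. If $\rk F=2$, then $\mu(F)<\mu$, and
\eqref{identity} shows that $F$ does not contribute to $\Cliff_2(C)$. This leaves two
possibilities.
\begin{itemize}
\item $F$ is not semistable. Take a line subbundle $L\subset F$ with $\deg L>\mu(F)$.
Then $\deg F/L<\deg L\leq\mu$.
\item $h^0(F)\leq3$. From $0<\deg F\leq\lambda\,(h^0(F)-2)$ we get $h^0(F)=3$ and
$\deg F\leq\lambda\leq\mu$. Take any line subbundle $L\subset F$ of positive degree.
\end{itemize}
In both cases $0<\deg L\leq\mu$ and $\deg F/L\leq\mu$. Also $\deg F/L\geq0$, since $F$
is generated. Now $h^0(F)\leq h^0(L)+h^0(F/L)$ gives
$$0\geq\Delta(F)\geq\Delta(L)+\Delta(F/L).$$
Both terms on the right are non-negative by Lemma \ref{line}, and the claim follows.

The subsheaf $E'$ generated by $H^0(E)$ has $h^0(E')=h^0(E)\geq4$, hence positive
degree. If $E'\neq E$, then $\deg E'<\deg E$ and so $\Delta(E')<0$, against the claim.
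Hence $E$ is generated.

Let $(F,W)\neq(E,H^0(E))$ be a generated subsystem with $\deg F>0$ and
$\lambda(F,W)\leq\lambda$. Then $F\neq E$, because $\dim W<h^0(E)$, and
$\Delta(F)\leq0$, because $\lambda(F)\leq\lambda(F,W)$. By the claim
$\lambda(F)=\lambda$, so $\lambda(F,W)=\lambda$. Thus $E$ is linearly semistable.
Moreover, by Lemma \ref{line}, the line bundle $L$ of the claim is generated, with
$h^0(L)=h^0(E)/2$ and $\deg L=\mu$. Having the largest possible degree, it is a
subbundle of $E$.

Conversely, a generated line subbundle $L\subset E$ with $h^0(L)=h^0(E)/2$ has
$0<\deg L\leq\mu$. Hence $\lambda(L)\leq\lambda$, and $E$ is not linearly stable.
\end{proof}

\begin{remark}\label{hyper}
On a hyperelliptic curve \eqref{clifford} holds with a weak inequality. So
$2\leq\lambda\leq\mu$, and the first assertion of Lemma \ref{line} remains true. The
proof of the claim then excludes $\Delta(F)<0$. Hence $E$ is generated and linearly
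semistable in this case too.
\end{remark}

\section{Stability of the Lazarsfeld--Mukai Bundle}

We use Butler's construction \cite{But} and, as in \cite[Section 4]{BO}, pass to a
quotient of rank two. The point is that one needs only a lower bound for the number of
sections of this quotient, and not that all of them lift. The following lemma is a
variant of \cite[Lemma 3.3]{BO}.

\begin{lemma}\label{unstable}
Let $G$ be a generated rank two bundle with $H^0(G^*)=0$, $h^0(G)\geq4$ and
$\mu(G)\leq g-1$. Then $\Cliff(G)\geq\Cliff_2(C)$.
\end{lemma}

\begin{proof}
Put $\gamma:=\Cliff_2(C)$. If $G$ is semistable, then it contributes, and we are done.
Otherwise there is an exact sequence $0\to A\to G\to B\to0$ with line bundles $A$, $B$
and $\deg B<\deg A$. The quotient $B$ is generated and non-trivial, so $h^0(B)\geq2$ and
$B\oplus B$ contributes. Hence $\deg B\geq\Cliff(B)\geq\gamma$.

Both $A$ and $K_C\otimes A^*$ have degree at least $\deg B$. One of them, say $N$, has
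degree at most $g-1$, and $\Cliff(N)=\Cliff(A)$ by Riemann--Roch. If $h^0(N)\leq1$, then
$\Cliff(N)\geq\deg N\geq\gamma$. If $h^0(N)\geq 2$, then $N\oplus N$ contributes, and
again $\Cliff(N)\geq\gamma$. Therefore
$2\Cliff(G)\geq\Cliff(A)+\Cliff(B)\geq2\gamma$.
\end{proof}

\begin{theorem}\label{kernel}
The bundle $M_E$ is semistable. It is stable if and only if $E$ is linearly stable.
\end{theorem}

\begin{proof}
We have $\mu(M_E)=-\lambda$. If $E$ is not linearly stable, then the line subbundle $L$
of Theorem \ref{main} gives a proper subsheaf $M_L\subset M_E$ of slope $-\lambda$, so
$M_E$ is not stable.

Now let $0\neq S\subsetneq M_E$ be a subbundle of rank $s$ and degree $-e$, with
$e\leq\lambda s$. Note that $e<\deg E$. We must show that $e=\lambda s$ and that $E$ is
not linearly stable.

Let $W\subseteq H^0(E)$ be the smallest subspace with $S\subseteq W\otimes\OC$. Then
$F_S:=(W\otimes\OC)/S$ is a generated bundle of degree $e$ and rank $r=\dim W-s$. By
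minimality, $W^*\to H^0(S^*)$ is injective, that is, $H^0(F_S^*)=0$. Evaluation induces
a map $F_S\to E$, and the composite $W\to H^0(F_S)\to H^0(E)$ is the inclusion. Hence
$F_S\to E$ is non-zero and $h^0(F_S)\geq r+s$. In particular $r\geq1$ and $e>0$.

If $r=1$, then $(F_S,W)$ is a generated subsystem of $E$ of rank one and linear slope
$e/s\leq\lambda$, and Theorem \ref{main} gives what we want. It remains to exclude
$r\geq2$.

If $r\geq2$ and $s=1$, then $S^*$ is a line bundle of degree $e\leq\lambda\leq\mu$ with
$h^0(S^*)\geq\dim W\geq3$. So $\Delta(S^*)<0$, which contradicts Lemma \ref{line}.

Finally, let $r\geq2$ and $s\geq2$. Since $F_S$ is a generated bundle on a curve, $r-2$
general sections span a trivial subbundle of rank $r-2$. The quotient $G$ is generated,
of rank two and degree $e$, with $H^0(G^*)=0$ and $h^0(G)\geq s+2\geq4$. As
$\mu(G)<\mu$, Lemma \ref{unstable} and \eqref{identity} give $\Delta(G)>0$. This
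contradicts $\Delta(G)\leq e-\lambda s\leq0$.
\end{proof}

\section{Examples}\label{examples}

Let $C$ be a general curve of genus $6$. It has Clifford index $2$, and it is the
normalization of a plane sextic with four nodes. Let $B$ be the pull-back of
$\mathcal O_{\mathbb P^2}(1)$, let $p,q\in C$ be the points over one node, and put
$A:=K_C\otimes B^*$. Then $h^0(B)=3$, while $A$ and $B(-p-q)$ have degree $4$ and
$h^0=2$. These two pencils are base point free, as $C$ has no $g^1_3$. By
\cite[Proposition 3.5]{LN1}, every curve of Clifford index at least $2$ has
$\Cliff_2(C)\geq2$.

\begin{enumerate}
\item The bundle $A\oplus A$ contributes and has Clifford index $2$, so it computes
$\Cliff_2(C)=2$. By Theorem \ref{main}, it is linearly semistable but not linearly
stable.

\item We show that condition (ii) of \cite[Theorem 1.1]{BO} can hold for a linearly
stable bundle. The bundle is Mukai's \cite{Muk}, and we recall its construction.
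Extensions
$$0\to A\to E\to B\to0$$
are classified by $H^1(A\otimes B^*)=H^0(B^2)^*$. The coboundary map
$H^0(B)\to H^1(A)=H^0(B)^*$ vanishes exactly when the class annihilates the image of
$\operatorname{Sym}^2H^0(B)$ in $H^0(B^2)$. Since $h^0(B^2)=7>6$, there is a non-split
extension in which all sections of $B$ lift, so that $h^0(E)=5$.

A line subbundle of $E$ of degree at least $6$ would map isomorphically onto $B$ and
split the sequence. Hence $E$ is semistable, of slope $5=g-1$, with $\Cliff(E)=2$. So $E$
computes $\Cliff_2(C)$. As $h^0(E)$ is odd, $E$ is linearly stable by Theorem \ref{main}.

Let $T\subsetneq E$ be the preimage of $B(-p-q)$. It is an extension of $B(-p-q)$ by $A$
in which all sections lift. Hence $T$ is generated, of rank two and degree $8$, with
$h^0(T)=4$. Thus $\Cliff(T)=2=\Cliff_2(C)$, which is condition (ii), although
$\lambda(T)=4>10/3=\lambda(E)$.
\end{enumerate}

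\end{document}
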